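# Sharp dispersive estimates for Dirac operators with a domain wall, uniformly through threshold resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraisler, Sagiv and Weinstein proved a decay estimate for the one-dimensional Dirac operator with a step domain wall, uniformly in the phase shift $\tau$. It uses the weights $\langle x\rangle^{-2}$ and loses $3/2+\varepsilon$ derivatives. They asked whether $\langle x\rangle^{-1}$ suffices. We prove the estimate with the weights $\langle x\sin(\tau/2)\rangle^{-1}$ and with $\varepsilon=0$. We prove it for all walls that differ from the step by a Hermitian potential with integrable first moment. No smoothness is needed, and the constants are uniform on compact families, which may cross threshold resonances. We also find the exact profile of the crossover from $t^{-1/2}$ to $t^{-3/2}$ decay. The rate, the weights, the derivative loss and the moment exponent are all optimal.

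## 1. Introduction

Let $\sigma_1,\sigma_3$ be the usual Pauli matrices and $\langle x\rangle=(1+x^2)^{1/2}$. Let $L^1_\beta=\{V:\langle x\rangle^\beta V\in L^1(\mathbb R)\}$. For $\tau\in[0,2\pi]$ put
$$
D(\tau)=i\sigma_3\partial_x+\sigma_1\mathbf 1_{x<0}+\begin{pmatrix}0&e^{-i\tau}\\ e^{i\tau}&0\end{pmatrix}\mathbf 1_{x\ge0}.
$$

### 1.1. Previous results

Kraisler, Sagiv and Weinstein [KSW] proved that for $\nu>3/2$
$$
\big\|\langle x\rangle^{-2}e^{-itD(\tau)}\langle D(\tau)\rangle^{-\nu}P_{ac}\langle x\rangle^{-2}\big\|_{L^1\to L^\infty}\le \frac{C_\nu}{\langle t\rangle^{1/2}\,(1+\sin^2(\tau/2)|t|)}.\tag{1.1}
$$
With constants depending on $\tau$, they also proved an unweighted $t^{-1/2}$ bound and, for $0<\tau<2\pi$, a $t^{-3/2}$ bound with weights $\langle x\rangle^{-1}$. They left open whether (1.1) holds with weights $\langle x\rangle^{-1}$, and whether it extends to general walls.

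The following results concern a single fixed operator.

* Erdoğan, Kraisler and Sagiv [EKS] treat sufficiently regular real masses $m(x)\to\pm m_\infty$, which corresponds to $\tau=\pi$. For $\nu>3/2$ they prove the unweighted $t^{-1/2}$ bound. In the absence of resonances they prove the $t^{-3/2}$ bound with weights $\langle x\rangle^{-1}$.
* Erdoğan and Green [EG] prove the same two bounds for $D(0)+V$ with regular thresholds and $\nu>3/2$. Their weighted bound assumes $|V|\lesssim\langle x\rangle^{-5-}$ and $|V'|\lesssim\langle x\rangle^{-2-}$. They also treat resonant thresholds under stronger decay assumptions.
* For scalar Schrödinger and Klein–Gordon equations, Egorova, Kopylova, Marchenko and Teschl [EKMT] prove the unweighted bound for $V\in L^1_1$ and the non-resonant weighted bound for $V\in L^1_2$.

An upper bound with a transition like (1.1) was obtained for Schrödinger operators with highly oscillatory potentials in [DVW].

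### 1.2. New results

A *wall* is a pair $(\tau,V)$, where $\tau\in[0,2\pi]$ and $V\in L^1_1$ takes values in the Hermitian $2\times2$ matrices. Walls carry the topology of $[0,2\pi]\times L^1_1$. The operator
$$D=D(\tau)+V$$
is self-adjoint on $\{u\in L^2\cap AC_{\rm loc}:Du\in L^2\}$.

The equation $Du=\pm u$ has solutions $u_r^\pm$ and $u_l^\pm$ with $|u_r^\pm(x)|\to1$ as $x\to+\infty$ and $|u_l^\pm(x)|\to1$ as $x\to-\infty$. They are unique up to a phase (Lemma 4.1). Define
$$
w_\pm=|\det(u_r^\pm,u_l^\pm)|,\qquad w=\min(w_+,w_-).
$$
These numbers do not depend on $x$. We have $w_\pm=0$ exactly when $Du=\pm u$ has a nonzero bounded solution, that is, when $\pm1$ is a resonance.

Let $P_\pm=\mathbf 1_{(1,\infty)}(\pm D)$; we shall see that $P_{ac}=P_++P_-$. Let $K_\pm(t,x,y)$ be the kernel of $e^{-itD}\langle D\rangle^{-\nu}P_\pm$, and let $K=K_++K_-$.

In the three theorems below, **$\nu\ge3/2$ is fixed and $\mathcal K$ is a compact set of walls**. Constants $c,C>0$, and those implicit in $\asymp$, depend only on $\nu$ and $\mathcal K$.

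**Theorem 1 (uniform decay).** For all walls in $\mathcal K$ and all $t,x,y\in\mathbb R$,
$$
|K_\pm(t,x,y)|\le \frac{C}{\langle t\rangle^{1/2}}\min\left\{1,\ \frac{(1+w_\pm|x|)(1+w_\pm|y|)}{1+w_\pm^2|t|}\right\}.
$$
The same bound holds for $K$ with $w$ in place of $w_\pm$.

To describe the crossover, put
$$
S_\pm(x,y)=u_r^\pm(x)u_r^\pm(y)^*+u_l^\pm(x)u_l^\pm(y)^*,\qquad
\Gamma_\pm=\frac12\left(\frac{|u_r^\pm(0)|}{|u_l^\pm(0)|}+\frac{|u_l^\pm(0)|}{|u_r^\pm(0)|}\right),
$$
$$
F(\mu)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\frac{q^2}{q^2+i\mu}\,e^{-q^2/2}\,dq\qquad(\mu\ge0).
$$
The function $F$ is continuous, $F(0)=1$, $\operatorname{Re}F>0$, and $\mu F(\mu)\to-i$ as $\mu\to\infty$. Hence $|F(\mu)|\asymp(1+\mu)^{-1}$.

**Theorem 2 (crossover profile).** Fix $x,y$. As $t\to+\infty$,
$$
K_+(t,x,y)=\frac{2^{-\nu/2}e^{-it}}{\sqrt{2\pi i t}}\left[\frac{F(w_+^2t/\Gamma_+^2)}{2\Gamma_+^2}\,S_+(x,y)+\frac{o(1)}{1+w_+^2t}\right],
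$$
where $o(1)$ is uniform over $\mathcal K$. The same formula holds for $K_-$, with $w_-,\Gamma_-,S_-$ and with the scalar factors complex conjugated.

**Theorem 3 (optimality).**

**(a) Rate.** For all walls in $\mathcal K$ and all $t$,
$$
\big\|\langle wx\rangle^{-1}e^{-itD}\langle D\rangle^{-\nu}P_{ac}\langle wx\rangle^{-1}\big\|_{L^1\to L^\infty}\asymp\frac1{\langle t\rangle^{1/2}(1+w^2|t|)}.\tag{1.2}
$$
This remains true with the weights $\langle x\rangle^{-a}$ for any $a\ge1$, with constants depending also on $a$.

**(b) Weights.** If a wall in $\mathcal K$ has $w>0$ and $|K(t,x,x)|\le\omega(x)^2t^{-3/2}$ for all large $t$, then $|\omega(x)|\ge c(w^{-1}+|x|)$.

**(c) Derivatives.** For every wall, the upper bound in (1.2) and the unweighted $\langle t\rangle^{-1/2}$ bound both fail if $\nu$ is replaced by $\nu'\in[0,3/2)$.

**(d) Moments.** There is a family of walls $(0,V_\epsilon)$, $0<\epsilon\le1$, with $|V_\epsilon|\le\langle x\rangle^{-2}$ and relatively compact in $L^1_\beta$ for every $\beta<1$, on which the conclusion of Theorem 1 fails.

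For the step wall, $u_l^\pm(0)=(1,\pm1)^T/\sqrt2$ and $u_r^\pm(0)=(1,\pm e^{i\tau})^T/\sqrt2$. So $w_\pm=\sin(\tau/2)$ and $\Gamma_\pm=1$. Taking $\mathcal K=[0,2\pi]\times\{0\}$ and using $\min(1,A)\le A^\vartheta$ gives the following.

**Corollary.** Let $w=\sin(\tau/2)$ and $\nu\ge3/2$. For all $\tau\in[0,2\pi]$, $\vartheta\in[0,1]$ and $t\in\mathbb R$,
$$
\big\|\langle wx\rangle^{-\vartheta}e^{-itD(\tau)}\langle D(\tau)\rangle^{-\nu}P_{ac}\langle wx\rangle^{-\vartheta}\big\|_{L^1\to L^\infty}\le\frac{C_\nu}{\langle t\rangle^{1/2}(1+w^2|t|)^{\vartheta}}.
$$

Since $\langle wx\rangle\le\langle x\rangle$, this answers the question on weights in [KSW].

Theorem 1 answers their question on general walls, since it applies to any continuous family $\tau\mapsto V_\tau\in L^1_1$. An example is the complex mass $e^{i\tau\chi(x)}$, with $\chi$ real and $\chi-\mathbf 1_{x\ge0}\in L^1_1$.

Even for a single operator, Theorem 1 improves the one-dimensional bounds of [EG] and [EKS] quoted above. It reaches $\nu=3/2$, needs no regularity, and needs only one moment for both estimates. The uniform constants come from compactness and are not explicit.

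### 1.3. Method

We control the resolvent in a Wiener-type algebra, following [GS] and [EKMT]. There are three further ingredients.

1. A moving frame attached to the threshold solution gives the Wronskian the form $W=W(0)\alpha-i\kappa h$, with $\alpha$ and $h$ continuous in the wall. This is a Dirac analogue of the Riccati representation used in [FHMP].
2. Dividing $W$ by an explicit factor, which carries its nearly real zero, makes Wiener inversion uniform through a resonance.
3. We never differentiate the Jost solutions of a general wall. We differentiate a resolvent identity, with $D(\pi)$ as reference operator. The corresponding device for three-dimensional Schrödinger operators appears in [BG].

## 2. Reduction to a real operator

Let
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \Omega=\frac1{\sqrt2}\begin{pmatrix}1&i\\1&-i\end{pmatrix}.
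$$
Then $\Omega^*i\sigma_3\Omega=J$ and $\Omega^*\sigma_1\Omega=\sigma_3$. The mass matrix of $D(\tau)$ on $x\ge0$ is $e^{-i\tau\sigma_3/2}\sigma_1e^{i\tau\sigma_3/2}$. Put
$$
\theta(x)=\tfrac\tau2\min(1,\max(x,0)),\qquad O(x)=\exp\big((\theta(x)-\tfrac\tau2\mathbf 1_{x\ge0})J\big).
$$
Write $e^{\theta J}\Omega^*V\Omega e^{-\theta J}=V_1+iv_0J$, with $V_1$ real symmetric and $v_0$ real. The unitary matrices $\mathcal G(x)=e^{-i\int_0^xv_0}\,\Omega e^{-\theta(x)J}$ satisfy
$$
\mathcal G^*D\mathcal G=H_Q:=J\partial_x+\sigma_3+Q,\qquad Q=\theta'I+O\sigma_3O^{-1}-\sigma_3+V_1.\tag{2.1}
$$
Since $O=I$ outside $[0,1]$, the real symmetric matrix $Q$ lies in $L^1_1$ and depends continuously on the wall. The quantities $w_\pm$ and $\Gamma_\pm$ are unchanged, and $K_\pm$ and $S_\pm$ transform in the same way. So it suffices to study $H=H_Q$ for $Q$ in a compact set $\mathcal Q\subset L^1_1$ of real symmetric potentials.

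There are three symmetries.

* The identity $\sigma_1H_Q\sigma_1=-H_{-\sigma_1Q\sigma_1}$ exchanges the two thresholds.
* The reflection $u(x)\mapsto\sigma_3u(-x)$ replaces $Q$ by $\sigma_3Q(-x)\sigma_3$ and exchanges left and right.
* Since $H$ is real, $K_\pm(-t)=\overline{K_\pm(t)}$.

We enlarge $\mathcal Q$ so that it is invariant under the first two, and we treat only the threshold $+1$. **In Sections 3–7 we write $w,u_r,u_l,S,\Gamma$ for $w_+,u_r^+,u_l^+,S_+,\Gamma_+$.**

For $k\in\mathbb R$ set
$$
E=\sqrt{1+k^2},\qquad \kappa=\frac{k}{E+1}.
$$
Then $k\kappa=E-1$, $\kappa^2=1-2/(E+1)$ and $k/E=(1+E^{-1})\kappa$. The equation $Hu=Eu$ reads
$$
u'=(B+JQ)u,\qquad B=J(\sigma_3-E)=-k\kappa J+2N.\tag{2.2}
$$
The matrix $B+JQ$ has trace zero, so the determinant of two solutions is constant. Since $B^2=-k^2I$,
$$
e^{xB}=\cos(kx)I-\kappa\sin(kx)J+N\int_{-x}^xe^{ikr}\,dr.\tag{2.3}
$$

## 3. The algebra and the oscillatory integrals

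Write $\hat\mu(k)=\int e^{ikx}\,d\mu(x)$, and use the same convention for functions. The function $\kappa$ has different limits at $\pm\infty$, so we must enlarge the usual Wiener algebra.

For $a\in L^1(\mathbb R)$ let $\mathcal N(a)=\|\hat a\|_\infty+\|\widehat{\kappa a}\|_\infty$. For a bounded continuous function $g(k)$ let
$$
\|g\|=\sup_{0\ne a\in L^1}\frac{\mathcal N(ga)}{\mathcal N(a)},\qquad \mathcal M=\{g:\|g\|<\infty\}.
$$
An unadorned norm always means this norm in the variable $k$. For vectors and matrices we sum the norms of the entries. Expressions defined for $k\neq0$ are extended to $k=0$ by continuity.

**Lemma 3.1.**

1. $\mathcal M$ is a unital commutative Banach algebra, and $\|g\|_\infty\le\|g\|=\|\bar g\|$. Finite measures satisfy $\|\hat\mu\|\le|\mu|(\mathbb R)$. Also $H^1(\mathbb R)\subset\mathcal M$ and $\kappa\in\mathcal M$.
2. Every $g\in\mathcal M$ equals $\hat\mu_0+\kappa\hat\mu_1$ for some finite measures $\mu_0,\mu_1$.
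3. If $g_z(k)$ is jointly measurable and $\int\|g_z\|\,dz<\infty$, then $\|\int g_z\,dz\|\le\int\|g_z\|\,dz$.
4. The closure $\mathcal A$ of $\mathbb C+\mathbb C\kappa+C_c^\infty$ in $\mathcal M$ is a subalgebra, closed under conjugation and containing $\widehat{L^1}$. If $g\in\mathcal A$ and $\inf|g|>0$, then $1/g\in\mathcal A$.

*Proof.* (1) The norm is an operator norm, hence submultiplicative, and $\mathcal N(\bar a)=\mathcal N(a)$. Testing on a nonnegative approximate identity at $k_0$ gives $|g(k_0)|\le\|g\|$. The norm is lower semicontinuous under uniform convergence, which gives completeness.

The bound for $\hat\mu$ follows from Fubini's theorem, and $H^1\subset\widehat{L^1}$. Since $\kappa^2-1\in H^1$, we have $\mathcal N(\kappa a)\le C\mathcal N(a)$.

(2) We have $|\int ga|\le\|g\|\mathcal N(a)$. So $(\hat a,\widehat{\kappa a})\mapsto\int ga$ is a bounded functional on a subspace of $C_0\oplus C_0$. The Hahn–Banach and Riesz theorems give $\int ga=\int(\hat\mu_0+\kappa\hat\mu_1)a$ for all $a$.

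(3) This is Fubini's theorem. The function $\|g_z\|$ is measurable because the suprema defining it can be taken over countable sets.

(4) The first assertion holds because $C_c^\infty$ is dense in $\widehat{L^1}$ and $\kappa^2-1\in\widehat{L^1}$.

A character $\chi$ of $\mathcal A$, restricted to $\widehat{L^1}$, is either zero or evaluation at some $k_0$. In the first case $\chi(\kappa)^2=1$, so $\chi$ is the limit at $+\infty$ or at $-\infty$. In the second case, applying $\chi$ to $\kappa g$ with $g\in C_c^\infty$ gives $\chi(\kappa)=\kappa(k_0)$, so $\chi$ is evaluation at $k_0$. Thus no character annihilates an element with $\inf|g|>0$, and such an element is invertible. ∎

For real $s\ne0$ define
$$
\ell_s(k)=\frac{s}{s-ik}=\int_0^\infty e^{-r}e^{ikr/s}\,dr,
$$
and put $\ell_0=0$. Then $\|\ell_s\|\le1$ and $k\ell_s=is(1-\ell_s)$. Since $e^{ikx}-1=ik\int_0^xe^{ikr}dr$, it follows that
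$$\|\kappa\ell_s\|\le C|s|,\qquad \|\ell_s(e^{ikx}-1)\|\le2\min(1,|sx|).$$
By Lemma 3.1(2), (3) and dominated convergence,
$$
\lim_{s\to0}\|\ell_s\,(g-g(0))\|=0\qquad(g\in\mathcal M).\tag{3.1}
$$

Put $\phi(k)=\langle E\rangle^{-\nu}=(2+k^2)^{-\nu/2}$ and
$$
\mathcal I_t[g]=\int_{\mathbb R}e^{-itE}\phi\,g\,dk,\qquad \Lambda_t[g]=2^{\nu/2}\sqrt{\frac{it}{2\pi}}\;e^{it}\,\mathcal I_t[g]\quad(t>0).
$$
The next lemma is the classical endpoint Klein–Gordon bound (cf. [MSW], [EKMT]). We include the proof.

**Lemma 3.2.** $|\mathcal I_t[g]|\le C\langle t\rangle^{-1/2}\|g\|$. In particular $|\Lambda_t[g]|\le C\|g\|$.

*Proof.* It suffices to show $\mathcal N(e^{-itE}\phi)\le C\langle t\rangle^{-1/2}$. So we bound $\int e^{-itE+ikx}a\,dk$ for $a=\phi$ and $a=\kappa\phi$. Both satisfy $|a|\le CE^{-3/2}$ and $|a'|\le CE^{-5/2}$. The case $|t|\le1$ is trivial, and by symmetry we may assume $t\ge1$ and $k\ge0$.

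Split the half-line into $[0,1]$ and the intervals $[L,2L]$, $L=1,2,4,\dots$. Those with $L>t$ contribute $O(t^{-1/2})$ in total, by absolute integration.

Since $E''=E^{-3}$, van der Corput's second derivative test [St, Ch. VIII] bounds the contribution of any one interval by $Ct^{-1/2}$. We use this for $[0,1]$ and for the at most three $L$ with $E'(L/2)\le x/t<E'(4L)$.

On each remaining interval, $x-tE'(k)$ is monotone and has modulus at least $ctL^{-2}$. The first derivative test gives the bound $Ct^{-1}L^{1/2}$. The sum over dyadic $L\le t$ is $O(t^{-1/2})$. ∎

**Lemma 3.3.** Let $g\in\mathcal M$ and $t_j\to\infty$. Then $\Lambda_{t_j}[g]\to g(0)$. If moreover $s_j\to0$ and $s_j^2t_j\to\mu\in[0,\infty]$, then
$$
\Lambda_{t_j}[(1-\ell_{s_j})g]\to F(\mu)g(0)\quad\text{if }\mu<\infty,\qquad
\Lambda_{t_j}[\ell_{s_j}^2g]\to g(0)\quad\text{if }\mu=\infty.
$$

*Proof.* Suppose $x_j^2/t_j\to\xi<\infty$. For large $j$ the phase $-t_jE+kx_j$ has a single critical point, which tends to $0$. The critical value is $-(t_j^2-x_j^2)^{1/2}=-t_j+\xi/2+o(1)$. Stationary phase near $0$ and integration by parts elsewhere give
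$$
\Lambda_{t_j}[e^{ikx_j}]\to e^{i\xi/2},\qquad \Lambda_{t_j}[\kappa e^{ikx_j}]\to0.\tag{3.2}
$$
The first claim follows from (3.2) with $x_j$ constant, Lemma 3.1(2) and dominated convergence.

By the first claim and (3.1), it suffices to prove the others for $g=1$. If $\mu=0$, note that $\operatorname{Im}\ell_s$ is odd and $\operatorname{Re}\ell_s=s^2/(s^2+k^2)$. So $|\mathcal I_t[\ell_s]|\le\pi|s|$, and $\Lambda_{t_j}[\ell_{s_j}]\to0$.

Now let $\mu>0$. For $m=1,2$ we have $\ell_s^m=\int_0^\infty r^{m-1}e^{-r}e^{ikr/s}dr$. By (3.2) and dominated convergence,
$$
\Lambda_{t_j}[\ell_{s_j}^m]\to\int_0^\infty r^{m-1}e^{-r+ir^2/(2\mu)}\,dr .
$$
For $\mu=\infty$ this equals $1$. For $m=1$ and $\mu<\infty$ it equals $1-F(\mu)$. Indeed, for $\zeta>0$ we have $\zeta/(q^2+\zeta)=\int_0^\infty e^{-r}\cos(qr/\sqrt\zeta)\,dr$, so
$$
\frac1{\sqrt{2\pi}}\int_{\mathbb R}\frac{\zeta\, e^{-q^2/2}}{q^2+\zeta}\,dq=\int_0^\infty e^{-r-r^2/(2\zeta)}\,dr.
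$$
This identity extends analytically to $\operatorname{Re}\zeta>0$, and then continuously to $\zeta=i\mu$. ∎

## 4. Jost solutions

We use the standard facts about Volterra equations whose kernel is bounded in norm by an integrable function $m(y)$. The $j$-th iterate is bounded by $(\int m)^j/j!$ times the bound on the free term. The solution depends continuously on the kernel, when differences of kernels are measured in the same way. By Lemma 3.1(3), this also applies to $\mathcal M$-valued equations.

### 4.1. The threshold solution

On $x\ge0$ solve
$$
u_r(x)=\binom10-\int_x^\infty\big(I+2(x-y)N\big)JQ(y)u_r(y)\,dy.
$$
The kernel is bounded by $C\langle y\rangle|Q(y)|$. We obtain a real solution of $Hu=u$ that tends to $(1,0)^T$, and we extend it to $\mathbb R$ as a solution. The map $Q\mapsto u_r\in C_b[0,\infty)$ is continuous. Since $u_r$ never vanishes, compactness gives $c\le\rho\le C$ on $[0,\infty)$, where $\rho=|u_r|$.

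The second component of $u_r$ is $-\int_x^\infty(Qu_r)_1\,dy$. It therefore lies in $L^1(0,\infty)$, and depends continuously on $Q$ in that space.

Let $n=(n_1,n_2)^T=u_r/\rho$ and $M=\sigma_3+Q$. From $u_r'=J(M-1)u_r$ we get $n'=(n^TMn-1)Jn$. Substitute $f=\eta_1n+\eta_2Jn$ into $f'=J(M-E)f$. The result is
$$
\eta_1'=-b\eta_1+(E+1-d)\eta_2,\qquad \eta_2'=b\eta_2-(E-1)\eta_1,\tag{4.1}
$$
where
$$
b=-2n_1n_2+n^TQJn,\qquad d=4n_2^2+\operatorname{tr}Q-2n^TQn.
$$
By the preceding paragraph, **$b$ and $d$ lie in $L^1(0,\infty)$ and depend continuously on $Q\in L^1_1$.** We define $u_l$ by reflection.

**Lemma 4.1.** If a solution $f$ of $Hf=f$ is not a multiple of $u_r$, then $|f(x)|\to\infty$ as $x\to+\infty$. In particular $1$ is not an eigenvalue. Moreover,
$$
|u_r(x)|+|u_l(x)|\ge c(1+w|x|)\qquad(x\in\mathbb R).\tag{4.2}
$$

*Proof.* At $E=1$, (4.1) gives $\rho'=-b\rho$. Since $\det(u_r,f)=\rho\eta_2$, we obtain
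$$(\eta_1/\rho)'=(2-d)\rho^{-2}\det(u_r,f).$$
This proves the first claim. For $f=u_l$ and $x\ge0$ it gives $|u_l(x)|\ge cwx-C$. Together with $\rho\ge c$, this proves (4.2) for $x\ge0$. Reflection handles $x\le0$. ∎

### 4.2. All real frequencies

Let $\Phi(x,k)$ be the fundamental matrix of (2.2) with $\Phi(0,k)=I$. We often suppress the argument $k$.

**Lemma 4.2.** There are solutions $f_r(x,k)$ of (2.2), with $f_r(x,0)=u_r(x)$, such that the following hold.

1. For $x\ge0$, $e^{-ikx}f_r(x)\in\mathcal A^2$ and $\|f_r(x)\|\le C$. As $x\to+\infty$, $e^{-ikx}f_r(x)\to(1,i\kappa)^T$ in $\mathcal A^2$.
2. $f_r(0,k)=\alpha_r(k)u_r(0)+\kappa h_r(k)$, where $\alpha_r(0)=1$, and $\alpha_r\in\mathcal A$ and $h_r\in\mathcal A^2$ depend continuously on $Q$.
3. For all $x\in\mathbb R$, $\|\Phi(x)\|\le C\langle x\rangle$. For fixed $x$, both $\Phi(x)$ and $f_r(x)$ depend continuously on $Q$ in the norm of $\mathcal M$.

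*Proof.* We seek $f_r=z_1n+\kappa z_2Jn$. By (4.1), it suffices to solve
$$
z'=-kJz+Pz,\qquad P=\begin{pmatrix}-b&-\kappa d\\0&b\end{pmatrix}.
$$
This system has no singularity at $k=0$. Put $z=e^{ikx}\zeta$ and $\Pi_\pm=\frac12(I\pm iJ)$. We solve
$$
\zeta(x)=\binom1i-\int_x^\infty\big(\Pi_++e^{2ik(y-x)}\Pi_-\big)P(y)\zeta(y)\,dy\tag{4.3}
$$
in $C_b([0,\infty);\mathcal A^2)$.

To see that this space is preserved, let $g\in L^1((0,\infty);\mathcal A)$. Then $x\mapsto\int_x^\infty e^{2ik(y-x)}g(y)\,dy$ is bounded and continuous with values in $\mathcal A$. This is clear when $g$ is a scalar $L^1$ function times a fixed element of $\mathcal A$. It follows in general by density and Lemma 3.1(3).

The kernel in (4.3) has norm at most $C(|b|+|d|)$. So $\zeta$ exists, depends continuously on $Q$, and tends to $(1,i)^T$. Since $n\to(1,0)^T$, part (1) follows. At $k=0$ we have $z_1'=-bz_1$ and $z_1\to1$, so $z_1=\rho$ and $f_r=u_r$. Part (2) holds with $\alpha_r=z_1(0,k)/\rho(0)$ and $h_r=z_2(0,k)Jn(0)$.

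For (3), use
$$\Phi(x)=e^{xB}+\int_0^xe^{(x-y)B}JQ(y)\Phi(y)\,dy.$$
By (2.3), $\|e^{(x-y)B}\|\le C\langle x\rangle$ for $y$ between $0$ and $x$. So $\Phi(x)/\langle x\rangle$ solves a Volterra equation with bounded free term and kernel bounded by $C\langle y\rangle|Q(y)|$. Finally, $f_r(x)=\Phi(x)f_r(0)$. ∎

Reflection gives solutions $f_l\sim e^{-ikx}(1,-i\kappa)^T$ as $x\to-\infty$, with the corresponding properties. The asymptotics give
$$
\det(f_r,\bar f_r)=-2i\kappa,\qquad \det(f_l,\bar f_l)=2i\kappa.\tag{4.4}
$$
In particular $|f_r|^2\ge2|\kappa|$ and $|f_l|^2\ge2|\kappa|$.

For $k\ne0$, a solution that tends to $0$ at $+\infty$ has zero determinant with both $f_r$ and $\bar f_r$, so it vanishes. Thus $f_r$ is determined by its asymptotics, and $f_r(x,-k)=\overline{f_r(x,k)}$. The same holds for $f_l$.

Let $W(k)=\det(f_r,f_l)$. Then $W(-k)=\overline{W(k)}$ and $w=|W(0)|\le C$. By Lemma 4.2(2),
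$$
W=W(0)\,\alpha-i\kappa h,\qquad \alpha(0)=1,\tag{4.5}
$$
where $\alpha,h\in\mathcal A$ depend continuously on $Q$.

For $k\ne0$ write $f_l=c_1\bar f_r+c_2f_r$. By (4.4), $W=-2i\kappa c_1$ and $|c_1|^2-|c_2|^2=1$. Hence
$$
|W|\ge2|\kappa|.\tag{4.6}
$$

### 4.3. Spectral representation

Define
$$
R(k;x,y)=\frac{f_r(x,k)f_l(y,k)^T}{W(k)}\quad(x>y),\qquad R(k;x,y)=R(k;y,x)^T\quad(x<y).
$$
On the diagonal take the mean of the two one-sided limits. We claim that
$$
R(k;x,y)-R(-k;x,y)=\frac{2i\kappa}{|W|^2}\Big[f_r(x)f_r(y)^*+f_l(x)f_l(y)^*\Big].\tag{4.7}
$$
For $x>y$, the left side divided by $2i\kappa/|W|^2$ is
$$\bar c_1f_r(x)f_l(y)^T+c_1\bar f_r(x)\bar f_l(y)^T.$$
Now use $c_1\bar f_r=f_l-c_2f_r$ and $\bar c_1f_l-c_2\bar f_l=\bar f_r$. The left side of (4.7) is purely imaginary, so the bracket is real for $x>y$. Transposition then gives the case $x<y$, and averaging gives $x=y$.

We use the following standard facts [We]. A real symmetric Dirac system with locally integrable coefficients is in the limit point case at $\pm\infty$. It is self-adjoint on its maximal domain. Its resolvent kernel at nonreal $\lambda$ is given by the formula for $R$, formed from the solutions that are square integrable at $\pm\infty$.

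For $\lambda\notin(-\infty,-1]\cup[1,\infty)$, take $k^2=\lambda^2-1$ with $\operatorname{Im}k>0$, and put $\kappa=k/(\lambda+1)$ and $B=J(\sigma_3-\lambda)$. The solution that decays at $+\infty$ solves
$$
f(x)=e^{ikx}\binom1{i\kappa}-\int_x^\infty e^{(x-y)B}JQ(y)f(y)\,dy.
$$
The matrix $e^{ik(y-x)}e^{(x-y)B}$ is bounded for $y\ge x$, locally uniformly in $\lambda\neq\pm1$ up to the cuts. So this solution is analytic in $\lambda$, and it has the continuous boundary values $f_r(x,\pm|k|)$ at $\lambda=E\pm i0$. The same holds on the left.

It follows that the resolvent kernel is meromorphic across $(-1,1)$, so the spectrum there is discrete. By (4.6) and Stone's formula, the spectrum in $(1,\infty)$ is purely absolutely continuous. Hence $P_{ac}=P_++P_-$. With $dE=(k/E)\,dk$, Stone's formula reads
$$
K_+(t,x,y)=\frac1{2\pi i}\,\mathcal I_t\big[(1+E^{-1})\,\kappa R(\,\cdot\,;x,y)\big].\tag{4.8}
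$$
Lemma 5.2 below shows that $\kappa R$ is bounded, so the integral converges absolutely. By (4.7), $K_+$ is continuous in $(x,y)$. Weighted $L^1\to L^\infty$ norms are therefore suprema of weighted kernels.

## 5. Uniform resolvent bounds

For real $s$ let $p_s=(s-ik)/(E+1)$. Since $E+1=2+k\kappa$,
$$
\frac{-i\kappa}{p_s}=1-\ell_s,\qquad \frac{s}{p_s}=2\ell_s+is\kappa(1-\ell_s).\tag{5.1}
$$
A subscript $j$ will denote objects attached to a potential $Q_j$.

**Lemma 5.1.** Let $Q_j\to Q$ in $L^1_1$.

1. If $W(0)\ne0$, then $1/W_j\to1/W$ in $\mathcal M$.
2. If $W(0)=0$, then $\gamma:=h(0)$ is real and nonzero. With $s_j=2W_j(0)/\gamma\to0$, we have $p_{s_j}/W_j\to1/h$ in $\mathcal M$.

Consequently, with the convention that $w/W=0$ when $w=0$,
$$
\|\kappa/W\|+\|w/W\|\le C\qquad(Q\in\mathcal Q).\tag{5.2}
$$

*Proof.* (1) By (4.6) and continuity, $\inf|W|>0$. Apply Lemma 3.1(4) and the continuity of inversion.

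(2) Here $W=-i\kappa h$. By (4.6), $|h|\ge2$, so $h$ is invertible in $\mathcal A$. The relation $W(-k)=\overline{W(k)}$ shows that $h(0)$ is real. By (4.5) and (5.1),
$$
\frac{W_j}{p_{s_j}}=h_j+\ell_{s_j}(\gamma\alpha_j-h_j)+iW_j(0)\,\kappa\alpha_j(1-\ell_{s_j}).
$$
The last term tends to $0$ in norm. The functions $\gamma\alpha_j-h_j$ converge in norm to $\gamma\alpha-h$, which vanishes at $k=0$. So the middle term tends to $0$ by (3.1). Thus $W_j/p_{s_j}\to h$, and we may invert for large $j$.

If (5.2) failed, there would be a convergent sequence in $\mathcal Q$, possibly constant, along which the left side tends to or equals $+\infty$. But (1), (2) and (5.1) show that the left side is eventually bounded along every convergent sequence. ∎

**Lemma 5.2.** For $Q\in\mathcal Q$ and all $x,y$,
$$
\|\kappa R(x,y)\|\le C.\tag{5.3}
$$
If $w>0$, then also
$$
\|R(x,y)\|\le C\big(w^{-1}+\min(|x|,|y|)\big).\tag{5.4}
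$$

*Proof.* By symmetry it suffices to bound $f_r(x)f_l(y)^T/W$ for $x\ge y$. If $x\ge0\ge y$, use Lemma 4.2(1) and (5.2). By reflection, only the case $x\ge y\ge0$ remains.

The function $|f_r(0,k)|^2$ lies in $\mathcal A$. It is at least $2|\kappa|$ and is nonzero at $k=0$. So it is invertible in $\mathcal A$, and its inverse depends continuously on $Q$. Define the solution
$$
v(y,k)=\Phi(y,k)\,\frac{J\overline{f_r(0,k)}}{|f_r(0,k)|^2}.
$$
It satisfies $\det(f_r,v)=1$ and $\|v(y)\|\le C\langle y\rangle$. Expanding in the basis $f_r,v$ gives
$$
f_l=\beta_1f_r+Wv,\qquad \bar f_r=\beta_2f_r-2i\kappa v,
$$
with $\beta_1=\det(f_l,v)$ and $\beta_2=\det(\bar f_r,v)$. Evaluating these determinants at the origin gives $\|\beta_1\|+\|\beta_2\|\le C$.

The second identity shows that $\|\kappa v(y)\|\le C$ for $y\ge0$. The first gives
$$
\frac{f_r(x)f_l(y)^T}{W}=\frac{\beta_1}{W}f_r(x)f_r(y)^T+f_r(x)v(y)^T.
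$$
Both bounds now follow from (5.2) and $w\le C$. ∎

**Lemma 5.3.** If $w>0$, then $R(k;x,y)$ is $C^1$ in $k\in\mathbb R$, and
$$
\|\partial_kR(x,y)\|\le C(w^{-1}+|x|)(w^{-1}+|y|).\tag{5.5}
$$

*Proof. Step 1: a reference operator.* Let $Q_*$ be the potential (2.1) of the wall $(\pi,0)$. On each half-line, $H_{Q_*}=O(J\partial_x+\sigma_3)O^{-1}$, with $O(0-)=I$ and $O(0+)=-J$. Put $e_\pm=(1,\pm i\kappa)^T$. The Jost solutions are
$$
f_{*,r}(x)=\begin{cases}e^{ikx}O(x)e_+,&x\ge0,\\-e^{xB}Je_+,&x<0,\end{cases}\qquad
f_{*,l}(x)=\begin{cases}O(x)e^{xB}Je_-,&x\ge0,\\ e^{-ikx}e_-,&x<0.\end{cases}
$$
Their Wronskian is $W_*=1+\kappa^2$. So $1/W_*=(1+E^{-1})/2$ and its derivative lie in $\mathcal M$.

Since $\kappa'\in H^1$, (2.3) gives $\|\partial_k^me^{xB}\|\le C\langle x\rangle^{1+m}$ for $m=0,1$. Hence
$$
\|\partial_k^mf_{*,r}(x)\|\le C\langle x\rangle^m\langle\min(x,0)\rangle,\qquad
\|\partial_k^mf_{*,l}(y)\|\le C\langle y\rangle^m\langle\max(y,0)\rangle.
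$$
For $x\ge y$ we have $\langle\min(x,0)\rangle\langle\max(y,0)\rangle\le\min(\langle x\rangle,\langle y\rangle)$. Therefore, for all $x,y$,
$$
\|\partial_kR_*(x,y)\|\le C\langle x\rangle\langle y\rangle.\tag{5.6}
$$

*Step 2: the resolvent identity.* Let $U=Q-Q_*$ and $k\ne0$. The kernels $R(k)$ and $R_*(k)$ are bounded, by (5.3).

For $x\neq y$, consider the function $z\mapsto R(x,z)JR_*(z,y)$. It tends to $0$ at $\pm\infty$, because $e_\pm^TJe_\pm=0$. Its distributional derivative is
$$
R(x,z)U(z)R_*(z,y)+R(x,y)\delta_y-R_*(x,y)\delta_x.
$$
Integrating, and then transposing, gives the kernel identities
$$R=(I-RU)R_*=R_*(I-UR).$$
They extend to $x=y$ by averaging. Hence, for $k,k'\ne0$,
$$
R(k)-R(k')=(I-R(k)U)\,\big(R_*(k)-R_*(k')\big)\,(I-UR(k')).
$$
By (5.4), (5.6) and dominated convergence, this extends to all real $k,k'$. For the same reason we may divide by $k-k'$ and let $k'\to k$. We obtain $\partial_kR=(I-RU)\,\partial_kR_*\,(I-UR)$. Explicitly,
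$$
\partial_kR(x,y)=\iint T(x,dz)\,\partial_kR_*(z,z')\,T(y,dz')^T,\tag{5.7}
$$
where $T(x,dz)=I\,\delta_x(dz)-R(x,z)U(z)\,dz$.

*Step 3: the estimate.* By (5.4),
$$
\int\langle z\rangle\,\|T(x,dz)\|\le C\langle x\rangle+C(w^{-1}+|x|)\int\langle z\rangle|U(z)|\,dz\le C(w^{-1}+|x|).
$$
Now (5.5) follows from (5.6), (5.7) and Lemma 3.1(3). ∎

## 6. Proof of Theorem 1

By (4.8), (5.3) and Lemma 3.2,
$$|K_+(t,x,y)|\le C\langle t\rangle^{-1/2}.$$
This is the full claim when $w=0$ or $t=0$.

Otherwise, integrate by parts in (4.8), using $(k/E)e^{-itE}=(i/t)\,\partial_ke^{-itE}$. The boundary terms vanish because $R$ is bounded in $k$ and $\phi\to0$. With $\psi=\phi'/\phi=-\nu k/(2+k^2)\in H^1$, we get
$$
K_+(t,x,y)=-\frac1{2\pi t}\,\mathcal I_t\big[\partial_kR(x,y)+\psi R(x,y)\big].\tag{6.1}
$$
Lemma 3.2, (5.4) and (5.5), together with the first bound, give
$$
|K_+(t,x,y)|\le\frac{C}{\langle t\rangle^{1/2}}\min\left\{1,\frac{(w^{-1}+|x|)(w^{-1}+|y|)}{|t|}\right\}.\tag{6.2}
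$$
Let $X=(1+w|x|)(1+w|y|)\ge1$. Then
$$\min\Big\{1,\frac X{w^2|t|}\Big\}\le \frac{2X}{1+w^2|t|}.$$
This proves the bound for $K_+$, and the bound for $K_-$ follows by symmetry. The right side of (6.2) is nonincreasing in $w$. So (6.2) holds for $K$ with $\min(w_+,w_-)$, and the bound for $K$ follows in the same way. ∎

## 7. Proof of Theorem 2

Put $\widetilde K=2^{\nu/2}\sqrt{2\pi it}\,e^{it}K_+$. By (4.8) and (6.1),
$$
\widetilde K=\Lambda_t\big[(1+E^{-1})(-i\kappa R)\big],\qquad\text{and}\qquad
\widetilde K=-t^{-1}\Lambda_t[\partial_kR+\psi R]\quad\text{if }w>0.\tag{7.1}
$$
By compactness, it suffices to prove the assertion along sequences $Q_j\to Q$ and $t_j\to\infty$ for which $w_j^2t_j$ converges in $[0,\infty]$. By Lemma 4.2, $S_j\to S$ pointwise and $\Gamma_j\to\Gamma$.

**Resonant limits.** Suppose $W(0)=0$, and let $\gamma,s_j$ be as in Lemma 5.1. By that lemma and Lemma 4.2(3), for each fixed pair of spatial points,
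$$
G_j:=p_{s_j}R_j\longrightarrow G:=-i\kappa R\quad\text{in }\mathcal M.\tag{7.2}
$$
Multiplying (4.7) by $-i\kappa$ and letting $k\to0$ gives $G(0)=S/\gamma^2$.

On the other hand, $u_l=\beta u_r$ for some real $\beta\ne0$. Directly from the definitions,
$$G(0;x,y)=\frac\beta\gamma\,u_r(x)u_r(y)^T,\qquad S(x,y)=(1+\beta^2)u_r(x)u_r(y)^T.$$
Therefore $\gamma=\beta+\beta^{-1}$, and
$$
|\gamma|=2\Gamma,\qquad G(0)=\frac S{4\Gamma^2},\qquad s_j^2=\frac{w_j^2}{\Gamma^2}.\tag{7.3}
$$

**Case 1: $w_j^2t_j$ has a finite limit.** Then $W(0)=0$. Let $\mu=\lim s_j^2t_j=\lim w_j^2t_j/\Gamma_j^2$. By (5.1), (7.1)–(7.3) and Lemma 3.3,
$$
\widetilde K_j=\Lambda_{t_j}\big[(1-\ell_{s_j})(1+E^{-1})G_j\big]\longrightarrow2F(\mu)G(0)=\frac{F(\mu)}{2\Gamma^2}S.
$$
This is the assertion.

**Case 2: $w_j^2t_j\to\infty$.** Since $\mu F(\mu)\to-i$, we must show that $w_j^2t_j\widetilde K_j\to-iS/2$. By (7.1), this means
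$$
\Lambda_{t_j}[Y_j]\to\frac i2S(x,y),\qquad Y_j:=W_j(0)^2\big(\partial_kR_j+\psi R_j\big)(x,y).
$$
Dividing (4.7) by $2k$ and letting $k\to0$ gives $\partial_kR_j(0)=iS_j/(2w_j^2)$. As $\psi(0)=0$, it follows that $Y_j(0)=\frac i2S_j(x,y)$.

If $W(0)\ne0$, put $q_j=1$ and $Z=W(0)R$. If $W(0)=0$, put $q_j=\ell_{s_j}$ and $Z=\gamma G$. In both cases Lemma 5.1, (5.1) and (7.2) give, for fixed $x,z$,
$$
W_j(0)R_j(x,z)=q_jZ(x,z)+o(1),\qquad W_j(0)=q_jW(0)+o(1)\qquad\text{in }\mathcal M.
$$
By Lemma 5.2, $\|W_j(0)R_j(x,z)\|+\|Z(x,z)\|\le C\langle x\rangle$ uniformly in $z$.

Multiply (5.7) by $W_j(0)^2$, assigning one factor $W_j(0)$ to each $T$. We have $U_j\to U$ in $L^1_1$. So (5.6) and dominated convergence show that $W_j(0)^2\partial_kR_j(x,y)$ equals $q_j^2$ times a fixed matrix over $\mathcal M$, up to $o(1)$. Also $W_j(0)^2\psi R_j=q_j^2W(0)\psi Z+o(1)$. Thus
$$
Y_j=q_j^2\,Y+o(1)\quad\text{in }\mathcal M
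$$
for a fixed matrix $Y$ with entries in $\mathcal M$.

For large $j$ we have $w_j\ne0$, so $q_j(0)=1$. Evaluating at $k=0$ gives $Y(0)=\frac i2S(x,y)$. Lemma 3.3 now gives $\Lambda_{t_j}[Y_j]\to Y(0)$, as required.

The formula for $K_-$ follows from the symmetries in Section 2. ∎

## 8. Proof of Theorem 3

We return to the notation $w=\min(w_+,w_-)$.

**(a)** The upper bounds follow from Theorem 1 and $\langle wx\rangle\le C\langle x\rangle$.

Suppose a lower bound fails. Put $r_j=\langle t_j\rangle^{-1/2}(1+w_j^2t_j)^{-1}$. Then there are $Q_j\to Q$ and $t_j\ge0$, converging in $[0,\infty]$, such that
$$
r_j^{-1}K_j(t_j,x,y)\to0\qquad\text{for every }x,y.
$$

If $t_j\to t<\infty$, dominated convergence in (4.8) gives $K(t,\cdot,\cdot)=0$. This is impossible, since $P_{ac}\neq0$.

If $t_j\to\infty$, Theorem 2 gives
$$
r_j^{-1}K_j=c_j^+S_++c_j^-S_-+o(1),\qquad |c_j^\pm|\asymp\frac{1+w_j^2t_j}{1+w_{\pm,j}^2t_j},
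$$
with scalars $c_j^\pm$ independent of $x,y$. Along a subsequence, $(c_j^+,c_j^-)\to(c^+,c^-)\ne(0,0)$, and then $c^+S_++c^-S_-\equiv0$. But the columns of the nonzero matrices $S_\pm(\cdot,0)$ solve $Hu=\pm u$. Applying $H+1$ and $H-1$ gives $c^+=c^-=0$, a contradiction.

**(b)** By Theorem 2,
$$
t^{3/2}K(t,x,x)=c_0e^{-it}\,\frac{S_+(x,x)}{w_+^2}+\bar c_0e^{it}\,\frac{S_-(x,x)}{w_-^2}+o(1),
$$
where $c_0\ne0$ depends only on $\nu$. Let $t\to\infty$ through times at which $c_0e^{-it}>0$. Both matrices $S_\pm(x,x)$ are positive semidefinite. By (4.2), $\operatorname{tr}S_\pm(x,x)\ge c(1+w_\pm|x|)^2$. The claim follows.

**(c)** Fix the wall, and suppose that either bound holds with $\nu'<3/2$. Then for $f\in L^2$ supported in $[-1,1]$, and almost every $x$,
$$
|(e^{-itH}\langle H\rangle^{-\nu'}P_{ac}f)(x)|\le C'\langle t\rangle^{-1/2}\big(1+|x|/\langle t\rangle\big)\|f\|_{L^1}.
$$
Choose $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and let $L\ge3$. By Fourier inversion,
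$$\chi(H-L)=\int\check\chi(r)e^{iLr}e^{-irH}\,dr,$$
with $\check\chi$ a Schwartz function independent of $L$. Let $K_L$ be the continuous kernel of $e^{-itH}\langle H\rangle^{-\nu'}\chi(H-L)$. Averaging the last bound in time gives
$$
|K_L(t,x,0)|\le C''t^{-1/2}\qquad(|x|\le t),\tag{8.1}
$$
with $C''$ independent of $L$.

For $x>0$, the spectral representation gives
$$
K_L(t,x,0)=\frac1{2\pi i}\int e^{-itE+ikx}\chi(E-L)\langle E\rangle^{-\nu'}A_x(k)\,dk,
$$
where $A_x=\frac{k}{EW}e^{-ikx}f_r(x)f_l(0)^T$. By Lemma 4.2(1) and (5.2), as $x\to+\infty$,
$$A_x\to A:=\frac k{EW}\binom{1}{i\kappa}f_l(0)^T\quad\text{in }\mathcal M.$$

Set $k_0=\sqrt{L^2-1}$ and $x=tk_0/L$, and let $t\to\infty$ with $L$ fixed. By Lemma 3.2, replacing $A_x$ by $A$ causes an error $o(t^{-1/2})$. Write $A$ as in Lemma 3.1(2). Apply stationary phase at $k_0$ to each exponential, and use dominated convergence, with the bound from Lemma 3.2. This gives
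$$
t^{1/2}|K_L(t,tk_0/L,0)|\longrightarrow(2\pi)^{-1/2}L^{3/2}\langle L\rangle^{-\nu'}|A(k_0)|.
$$
Since $W$ is bounded and $|f_l|^2\ge2|\kappa|$, we have $|A(k_0)|\ge c$ for all $L\ge3$. This contradicts (8.1) for large $L$.

**(d)** For $0\le\epsilon\le1$ put
$$
g_\epsilon=\epsilon+\langle x\rangle^{-1},\qquad a_\epsilon=\frac{g_\epsilon''}{2g_\epsilon},\qquad Q_\epsilon=\begin{pmatrix}a_\epsilon&0\\0&0\end{pmatrix},\qquad V_\epsilon=\Omega Q_\epsilon\Omega^*.
$$
Since $g_\epsilon''=(2x^2-1)\langle x\rangle^{-5}$, we have $|a_\epsilon|\le\langle x\rangle^{-2}$. For $\epsilon>0$ we also have $a_\epsilon\in L^1_1$. The map $\epsilon\mapsto a_\epsilon$ is continuous on $[0,1]$ into $L^\infty$, and into $L^1_\beta$ for every $\beta<1$.

If $H_{Q_\epsilon}u=\lambda u$, then
$$
u_1'=(\lambda+1)u_2,\qquad -u_1''+(\lambda+1)a_\epsilon u_1=(\lambda^2-1)u_1.
$$
Now
$$-\partial_x^2+2a_\epsilon=(\partial_x-g_\epsilon'/g_\epsilon)^*(\partial_x-g_\epsilon'/g_\epsilon)\ge0.$$
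By convexity, $-\partial_x^2+(\lambda+1)a_\epsilon\ge0$ for $|\lambda|<1$. So there are no eigenvalues in $(-1,1)$. By Lemma 4.1 and Section 4.3, $P_{ac}=I$ for every $\epsilon>0$.

Suppose the bound $|K|\le C\langle t\rangle^{-1/2}$ held uniformly for $\epsilon>0$. Let $\epsilon\to0$ and use norm resolvent convergence. We get
$$
|\langle f_1,e^{-itH_{Q_0}}\langle H_{Q_0}\rangle^{-\nu}f_2\rangle|\le C\langle t\rangle^{-1/2}\|f_1\|_{L^1}\|f_2\|_{L^1}\qquad(f_1,f_2\in C_c).
$$
By density, $e^{-itH_{Q_0}}\langle H_{Q_0}\rangle^{-\nu}\to0$ weakly on $L^2$. This is impossible, because $(g_0,g_0'/2)^T\in L^2$ is an eigenfunction of $H_{Q_0}$ with eigenvalue $1$. ∎
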